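\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\cO}{\mathcal O}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of Cho's relations]{A short proof of Cho's relations among hermitian representation densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sungyoon Cho proved a family of linear relations among the local densities $\alpha(A,B)$ of unramified hermitian forms, valid when $B$ is divisible by the uniformizer. His proof combines Hironaka's explicit formula with a long computation of $q$-binomial sums. We prove the relations directly from the definition of the density. A Gauss sum over the residue field gives a three-term relation, and Cho's relations follow by a short induction. The proof shows that they hold exactly for the counts modulo every power of the uniformizer, in all ranks and all residue characteristics.
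\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-archimedean local field with uniformizer $\pi$ and residue field $\F_q$. Let $\cO$ be the ring of integers of its unramified quadratic extension. Throughout,
\[
t=-q .
\]
All hermitian matrices have entries in $\cO$. We write $X^*$ for the conjugate transpose, $I_k$ for the identity matrix of size $k$, and $\oplus$ for the orthogonal sum. For hermitian matrices $A$ of size $m$ and $B$ of size $n$, and for $\ell\ge1$, put
\[
\alpha_\ell(A,B)=q^{-\ell n(2m-n)}\,
\#\{X\in M_{m,n}(\cO/\pi^\ell\cO): X^*AX\equiv B \bmod \pi^\ell\}.
\]
When $A$ and $B$ are nonsingular and $m\ge n$, the \emph{representation density} is $\alpha(A,B)=\lim_{\ell\to\infty}\alpha_\ell(A,B)$. Define numbers $d_{n,s,i}$ by
\begin{equation}\label{eq:d}
\sum_{i=0}^s d_{n,s,i}T^i=\prod_{j=0}^{s-1}(1-t^{j-n}T).
\end{equation}

\subsection*{The known result}
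The following is the main theorem of \cite{Cho} (Theorem 1.1, restated there as Theorem 2.5). It is proved there for $F$ a finite extension of $\Q_p$ with $p$ odd.

\begin{theorem}[Cho]\label{thm:cho}
Let $1\le s\le n$, and let $C=\diag(\pi^{\xi_1},\dots,\pi^{\xi_{n-s}})$ with $\xi_1\ge\dots\ge\xi_{n-s}\ge1$. For every nonsingular hermitian matrix $B$ of size $n$ with $B\equiv0\bmod\pi$,
\begin{equation}\label{eq:cho}
\sum_{i=0}^s d_{n,s,i}\,\alpha(C\oplus\pi I_i\oplus I_{s-i},B)
=\frac{(-1)^s}{t^{ns}}\sum_{i=0}^s d_{n,s,i}\,\alpha(C\oplus\pi^2I_i\oplus\pi I_{s-i},B).
\end{equation}
\end{theorem}

In Cho's notation, the matrices on the two sides are $A_{\xi^+_{0,i}}$ and $A_{\xi^+_{i,s-i}}$, up to the order of their diagonal entries.

The only earlier proof I know is the one in \cite[\S2.2]{Cho}. It starts from Hironaka's explicit formula \cite[Theorem II]{Hir}, which writes a density as a sum, over partitions, of products of $q$-binomial sums. Regrouping the partitions reduces \eqref{eq:cho} to the vanishing of a double sum. The inner sum is evaluated by induction. The outer sum is then telescoped by means of two auxiliary two-parameter families of products and five identities involving them.

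\subsection*{What is new}
We derive \eqref{eq:cho} from the following relation, which has at most three terms in every rank.

\begin{proposition}\label{prop:three}
Let $B$ and $C$ be hermitian matrices, both $\equiv0\bmod\pi$, with $B$ of size $n$ and $C$ of any size (possibly empty). For all $k\ge0$ and $\ell\ge1$,
\begin{equation}\label{eq:three}
\begin{split}
q^{2n}\alpha_\ell(C\oplus I_{k+1},B)
={}&t^k\,\alpha_\ell(C\oplus\pi^2I_1\oplus I_k,B)\\
&+(1-t^k)\,\alpha_\ell(C\oplus\pi I_2\oplus I_{k-1},B).
\end{split}
\end{equation}
For $k=0$ the last term has coefficient zero and is omitted.
\end{proposition}

Proposition~\ref{prop:three} is proved in \S\ref{sec:three}, and Cho's relations are deduced in \S\ref{sec:induction}. The argument is self-contained. It uses no explicit formula for densities and no $q$-binomial summation. At no extra cost it proves a stronger statement.

\begin{theorem}\label{thm:main}
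Let $F$ be any non-archimedean local field, and let $B$ and $C$ be as in Proposition~\ref{prop:three}. For all $s\ge1$ and $\ell\ge1$, the identity \eqref{eq:cho} holds with $\alpha_\ell$ in place of $\alpha$.
\end{theorem}

Theorem~\ref{thm:cho} follows by letting $\ell\to\infty$. In Theorem~\ref{thm:main} the matrices may be singular, their sizes are unrelated, and the residue characteristic may be $2$.

\subsection*{Credit for the ingredients}
The individual tools are classical. Restricting a Gauss sum to the orthogonal complement of an isotropic subspace is the device in the usual proof of Milgram's formula \cite[Appendix 4]{MH}. Sorting maximal sublattices by isometry type is the simplest of the lattice counts that describe Hecke operators on hermitian forms; see \cite{CZ} for the general minuscule case. The interpretation of densities as volumes is standard, and is developed systematically in \cite[\S2]{How}. The polynomials $p_s$ in \S\ref{sec:induction} are the usual $t$-analogues of $(x-y)^s$. No result from these sources is needed below.

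\section{The three-term relation}\label{sec:three}

A \emph{lattice} is a free $\cO$-module of finite rank with an $\cO$-valued hermitian form $(\,,\,)$, linear in the second variable and possibly degenerate. It is \emph{unimodular} if its Gram determinant is a unit. We use two standard facts.

First, a unimodular sublattice is an orthogonal direct summand, by orthogonal projection.

Second, a unimodular lattice has an orthonormal basis. To see this for a nonzero lattice, choose $e,e'$ with $(e,e')=1$, and choose $a\in\cO$ with unit trace. At least one vector $u$ among $e$, $e'$, $e+ae'$ has $(u,u)$ a unit. The norm of an unramified extension is surjective on units, so we can rescale $u$ to get $(u,u)=1$. Split off $\cO u$ and use induction on the rank.

Fix $B$ and $\ell$. For a lattice $L$ with Gram matrix $A$, write $\alpha_\ell(L)=\alpha_\ell(A,B)$. The definition of $\alpha_\ell$ says that
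\begin{equation}\label{eq:vol}
\alpha_\ell(L)=q^{\ell n^2}\,\frac{\operatorname{vol}S(L)}{\operatorname{vol}L^n},
\end{equation}
where $\operatorname{vol}$ is a Haar measure and $S(L)\subset L^n$ is the set of $n$-tuples whose Gram matrix is congruent to $B$ modulo $\pi^\ell$.

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $L=N\oplus M$, where $N$ has Gram matrix $C$ and $M$ has Gram matrix $I_{k+1}$. Let $V=M/\pi M$, the standard hermitian space $\F_{q^2}^{\,k+1}$, and write $u\mapsto\bar u$ for the projection $L\to V$. Since $C\equiv0\bmod\pi$, the form on $L$ reduces modulo $\pi$ to the form on $V$. Each nonzero $v\in V$ defines a sublattice of index $q^2$,
\[
L_v=\{u\in L:(v,\bar u)=0\}.
\]
Fix a nontrivial additive character $\psi$ of $\F_q$, and give each $v\in V$ the \emph{weight} $\chi(v)=\psi((v,v))$. The norm $\F_{q^2}^\times\to\F_q^\times$ is onto with fibres of size $q+1$, so
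\begin{equation}\label{eq:gauss}
\sum_{v\in V}\chi(v)=\Bigl(\sum_{a\in\F_{q^2}}\psi(a^{q+1})\Bigr)^{k+1}
=\bigl(1-(q+1)\bigr)^{k+1}=t^{k+1}.
\end{equation}

\medskip\noindent
\emph{Step 1: the weighted sets $S(L_v)$ cover $S(L)$ evenly.}
Let $X=(u_1,\dots,u_n)\in S(L)$, and let $W\subset V$ be the span of $\bar u_1,\dots,\bar u_n$. Then $X\in S(L_v)$ if and only if $v\in W^\perp$. Since $B\equiv0\bmod\pi$, we have $W\subset W^\perp$. Hence $V\setminus W^\perp$ is a union of cosets $v+W$. On each of them,
\[
\sum_{w\in W}\chi(v+w)=\chi(v)\sum_{w\in W}\psi\bigl(\Tr_{\F_{q^2}/\F_q}(v,w)\bigr)=0,
\]
because the last summand is a nontrivial character of $W$. So the total weight of $W^\perp$ equals that of $V$. Removing $v=0$, we obtain the identity of indicator functions
\[
\sum_{v\ne0}\chi(v)\,\mathbf 1_{S(L_v)}=(t^{k+1}-1)\,\mathbf 1_{S(L)} .
\]
Integrate over $L^n$. As $L_v^n$ has index $q^{2n}$ in $L^n$, formula \eqref{eq:vol} gives
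\begin{equation}\label{eq:average}
\sum_{v\ne0}\chi(v)\,\alpha_\ell(L_v)=(t^{k+1}-1)\,q^{2n}\alpha_\ell(L).
\end{equation}

\medskip\noindent
\emph{Step 2: the lattices $L_v$ have at most two isometry types.}
Lift $v\neq0$ to $e\in M$.

If $(v,v)\ne0$, then $M=\cO e\oplus M'$ with $M'$ unimodular, and $L_v=N\oplus\cO\pi e\oplus M'$. So $L_v$ has Gram matrix $C\oplus\pi^2I_1\oplus I_k$ in a suitable basis.

If $(v,v)=0$, choose $e'\in M$ with $(e,e')=1$. The Gram determinant $(e,e)(e',e')-1$ is a unit, so $M=(\cO e+\cO e')\oplus M'$ with $M'$ unimodular. Then $L_v=N\oplus(\cO e+\cO\pi e')\oplus M'$. The middle summand has Gram matrix
\[
\pi\begin{pmatrix}\pi^{-1}(e,e)&1\\ 1&\pi(e',e')\end{pmatrix},
\]
which is $\pi$ times an integral matrix of unit determinant. So $L_v$ has Gram matrix $C\oplus\pi I_2\oplus I_{k-1}$ in a suitable basis.

\medskip\noindent
\emph{Step 3: the total weight of each type.}
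Let $r_0$ be the number of $v\in V$ with $(v,v)=0$. By scaling, $(v,v)$ takes each value in $\F_q^\times$ the same number $r$ of times. Counting all vectors, and using \eqref{eq:gauss}, we get
\[
r_0+(q-1)r=t^{2k+2},\qquad r_0-r=t^{k+1}.
\]
Subtracting shows that the vectors with $(v,v)\ne0$ have total weight $-r=t^k(t^{k+1}-1)$. All nonzero vectors together have weight $t^{k+1}-1$, so the nonzero vectors with $(v,v)=0$ have total weight $(1-t^k)(t^{k+1}-1)$. Substitute these two weights in \eqref{eq:average} and divide by $t^{k+1}-1\neq0$. This gives \eqref{eq:three}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:induction}

We record the diagonal entries $1,\pi,\pi^2$ by variables $x,y,z$. Define a linear map $\Phi\colon\Q[x,y,z]\to\Q$ by
\[
\Phi(x^ay^bz^c)=t^{-n(b+2c)}\,\alpha_\ell(C\oplus\pi^2I_c\oplus\pi I_b\oplus I_a,B).
\]
By \eqref{eq:d} we have $\prod_{j=0}^{s-1}(x-t^jy)=\sum_{i=0}^s d_{n,s,i}\,t^{ni}x^{s-i}y^i$, and likewise with $(y,z)$ in place of $(x,y)$. So the identity to be proved is exactly
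\begin{equation}\label{eq:goal}
\Phi\Bigl(\prod_{j=0}^{s-1}(x-t^jy)\Bigr)=\Phi\Bigl(\prod_{j=0}^{s-1}(t^jz-y)\Bigr).
\end{equation}

Write $f\sim g$ if $\Phi(hf)=\Phi(hg)$ for all $h\in\Q[y,z]$. This equivalence relation respects sums and multiplication by elements of $\Q[y,z]$. Proposition~\ref{prop:three}, applied to each $C\oplus\pi^2I_c\oplus\pi I_b$ in place of $C$, says that
\begin{equation}\label{eq:monomial}
x^{k+1}\sim t^kzx^k+(1-t^k)y^2x^{k-1}\qquad(k\ge0).
\end{equation}
By linearity, every polynomial $f(x)$ with coefficients in $\Q[y,z]$ satisfies
\begin{equation}\label{eq:rule}
xf(x)\sim zf(tx)+y^2\,\frac{f(x)-f(tx)}{x}.
\end{equation}

Put $p_s=p_s(x)=\prod_{j=0}^{s-1}(x-t^jy)$, with $p_0=1$. We claim that
\begin{equation}\label{eq:claim}
p_s\sim(t^{s-1}z-y)\,p_{s-1}\qquad(s\ge1).
\end{equation}
For $s=1$ this says $x\sim z$, which is \eqref{eq:monomial} with $k=0$. Suppose that it holds for some $s\geq1$. The factorizations
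\[
p_s(x)=(x-t^{s-1}y)\,p_{s-1},\qquad p_s(tx)=(t^sx-t^{s-1}y)\,p_{s-1}
\]
give
\[
p_s(tx)=t^sp_s+(t^s-1)t^{s-1}y\,p_{s-1},\qquad
\frac{p_s(x)-p_s(tx)}{x}=(1-t^s)\,p_{s-1}.
\]
Apply \eqref{eq:rule} to $f=p_s$, and then use the induction hypothesis:
\[
xp_s\;\sim\;t^sz\,p_s+(t^s-1)\,y\,(t^{s-1}z-y)\,p_{s-1}
\;\sim\;t^sz\,p_s+(t^s-1)\,y\,p_s .
\]
Subtracting $t^syp_s$ from both ends gives $p_{s+1}\sim(t^sz-y)p_s$. This proves \eqref{eq:claim}.

The factors $t^jz-y$ lie in $\Q[y,z]$, so we may iterate \eqref{eq:claim} to get $p_s\sim\prod_{j=0}^{s-1}(t^jz-y)$. Applying $\Phi$ gives \eqref{eq:goal}. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:cho}. \qed

\begin{example}
The three-term relation can also be used directly for computation. The cases $k=1$ and $k=0$ of \eqref{eq:monomial} give $x^2\sim tzx+(1-t)y^2\sim tz^2+(1-t)y^2$. For $n=2$, empty $C$ and nonsingular $B\equiv0\bmod\pi$, this reads
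\[
\alpha(I_2,B)=(q+1)q^{-4}\,\alpha(\pi I_2,B)-q^{-7}\,\alpha(\pi^2I_2,B).
\]
After division by $\alpha(I_2,I_2)$, this is the normalized identity in \cite[Corollary 2.17(1)]{Cho}.
\end{example}

\begin{thebibliography}{9}

\bibitem{Cho}
Sungyoon Cho, \emph{On local representation densities of hermitian forms and special cycles II}, arXiv:2208.00378 (2022).

\bibitem{CZ}
M. Corato-Zanarella, \emph{Spherical functions of symmetric forms and a conjecture of Hironaka}, arXiv:2311.00147 (2023).

\bibitem{Hir}
Y. Hironaka, \emph{Local zeta functions on Hermitian forms and its application to local densities}, J. Number Theory \textbf{71} (1998), 40--64.

\bibitem{How}
B. Howard, \emph{Arithmetic Siegel--Weil for the spherical Hecke algebra}, arXiv:2609.13435 (2026).

\bibitem{MH}
J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Ergebnisse der Mathematik und ihrer Grenzgebiete 73, Springer, 1973.

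\end{thebibliography}

\end{document}
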